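\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal continuity for variable powers]{Optimal continuity estimates for nonlocal equations with variable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal modulus of continuity of bounded weak solutions to nonlocal equations with variable order $s$ and variable exponent $p$. Continuity is governed by a sharp Wiener type condition on the oscillation of the product $sp$, and requires no continuity of $p$. For H\"older continuity, we prove that the log-H\"older condition cannot be weakened. We also enlarge the range of powers for which solutions are locally bounded.
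\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the continuity of weak solutions to
\begin{equation}\label{PDE}
\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))K(x,y)\,dy=0\quad\text{in }\ \Omega.
\end{equation}
Here $\Omega$ is a bounded open subset of $\R^n$, $n\ge2$, and the symmetric kernel $K$ is comparable to $|x-y|^{-n-s(x,y)p(x,y)}$. When $K$ equals this function, we call \eqref{PDE} the \emph{model equation}.

For constant $s$ and $p$, H\"older continuity is due to Kassmann \cite{Ka} and Caffarelli, Chan and Vasseur \cite{CCV} if $p=2$, and to Di Castro, Kuusi and Palatucci \cite{DKP} in general; see also Cozzi \cite{Co}. H\"older estimates for linear operators of variable order were obtained in \cite{BK,BKK,Si}. Husseini and Kassmann \cite{HK} derived weaker moduli of continuity for jump processes whose hitting probabilities degenerate. In the opposite direction, Barlow, Bass, Chen and Kassmann \cite{BBCK} found a symmetric kernel, trapped between two different orders, with a bounded discontinuous harmonic function.

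The closest work to ours is that of Ok \cite{Ok}. He proved that weak solutions to \eqref{PDE} are locally bounded if $p$ is continuous on the diagonal, and locally H\"older continuous if both $s$ and $p$ are log-H\"older continuous there. Chaker and Kim \cite{CK} obtained similar results for constant $s$. These assumptions mirror the ones for the $p(x)$-Laplace equation \cite{FZ}. For that local equation, Alkhutov and Krasheninnikova \cite{AK} showed that continuity persists if the modulus of $p$ is a small multiple of $\ln\ln\ln\frac1r/\ln\frac1r$.

We ask exactly how the modulus of continuity of $u$ depends on the oscillations of the powers. The answer is an ordinary differential equation. Its solution bounds the oscillation of every bounded weak solution, and it is attained by examples, up to the value of one constant. This contains the H\"older continuity theorem of \cite{Ok}, and it yields necessary and sufficient conditions on the moduli of the powers, both for continuity and for H\"older continuity.

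The main tool is a growth lemma that uses no lower bound on $K$ (Lemma~\ref{growth}). We keep the extra term in the Caccioppoli inequality that was exploited in \cite{CCV,Co} and discard the energy altogether. The gain in De Giorgi's iteration then comes not from a Sobolev inequality, but from the fact that the cut-off error only involves pairs of points that \emph{both} lie in the level set. This is what produces the sharp dependence on the ellipticity.

\subsection{Main results}
Throughout, $s,p,K$ are measurable symmetric functions on $\R^n\times\R^n$, and $\sigma:=sp$. We assume that, for some $\Lambda\ge1$,
\begin{equation}\label{structure}
\begin{gathered}
0<s^-\le s\le s^+<1,\qquad 1<p^-\le p\le p^+<\infty,\\
\Lambda^{-1}\le K(x,y)|x-y|^{n+\sigma(x,y)}\le\Lambda .
\end{gathered}
\end{equation}
Weak solutions are those of \cite{Ok}, and they always belong to the tail space used there; see Section~\ref{sec2}. For a function $f(x,y)$ and a set $B$, let $f^+_B$ and $f^-_B$ be the supremum and the infimum of $f$ on $B\times B$. Put
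\[
\omega_f(x_0,r):=f^+_{B_r(x_0)}-f^-_{B_r(x_0)},\qquad \omega_f(r):=\sup_{B_r(x_0)\subset\Omega}\omega_f(x_0,r).
\]

We begin with boundedness.

\begin{theorem}\label{thmbdd}
Let $B_R(x_0)\Subset\Omega$ with $R\le\frac12$. If $\omega_{s-n/p}(x_0,R)<1$, then every weak solution to \eqref{PDE} is bounded in $B_{R/2}(x_0)$.
\end{theorem}

Since $s^+-s^-<1$, the hypothesis holds on small balls whenever $p$ is continuous on the diagonal. For constant $s$ and $B=B_R(x_0)$ it reads $1/p_B^--1/p_B^+<1/n$, whereas the arguments of \cite{CK,Ok} need $1/p_B^--1/p_B^+<s/n$.

Next, let $R_0\le\frac12$ and let $a,b:(0,R_0]\to[0,\infty)$ be bounded and measurable. We measure the oscillation of the powers by
\begin{equation}\label{ab}
\omega_\sigma(x_0,r)\le\big(p^-_{B_r(x_0)}-1\big)a(r),\qquad \omega_p(x_0,r)\le\big(p^-_{B_r(x_0)}-1\big)b(r).
\end{equation}
For $\lambda>0$, let $\Theta=\Theta_\lambda$ be the locally Lipschitz solution on $(0,R_0]$ of
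\begin{equation}\label{ODE}
r\,\Theta'(r)=\lambda\, r^{a(r)}\,\Theta(r)^{1+b(r)},\qquad\Theta(R_0)=1 .
\end{equation}
It is increasing and $r^\lambda\le\Theta(r)\le1$. Moreover, $\Theta(0+)=0$ if and only if $\int_0r^{a(r)}\frac{dr}r=\infty$.

\begin{theorem}\label{thmmod}
Suppose that $r^{a(r)}$ and $r^{b(r)}$ are nondecreasing. Let $u$ be a weak solution to \eqref{PDE} that is bounded in $B_R(x_0)\Subset\Omega$, where $R\le R_0$, and let \eqref{ab} hold for $r\le R$. Then
\[
\osc_{B_r(x_0)}u\le C\,\Theta_\lambda(r)\quad\text{for }\ 0<r\le R,\qquad\text{with }\ \lambda=c_0^{-1}\Lambda^{-\frac2{p^--1}} .
\]
Here $c_0=c_0(n,s^\pm,p^\pm,\sup b)\ge1$, and $C$ depends in addition only on $\Lambda$, $a$, $b$, $R$, $\Omega$, $\|u\|_{L^\infty(B_R(x_0))}$ and the quantity in \eqref{tailspace}.
\end{theorem}

The equation \eqref{ODE} cannot be improved, except for the value of $\lambda$.

\begin{theorem}\label{thmsharp}
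Suppose that $b$ and $a/(1+b)$ are nondecreasing and $a(0+)=0$. Let $s_0\in(0,1)$ and $p_0>1$ satisfy $s_0p_0<\min\{n,1+\frac{p_0-1}{1+b(0+)}\}$. There is $c_1=c_1(n,s_0,p_0,\sup b)$ with the following property. Assume that $\Lambda\ge1$,
\[
\lambda\ge c_1\Lambda^{-\frac2{p_0-1}},\qquad\text{and}\qquad\lambda r^{a(r)}\Theta_\lambda(r)^{b(r)}\le s_0\ \text{ for small }r .
\]
Then there are $s,p,K$ satisfying \eqref{structure}, $s(x,x)\equiv s_0$, $p(x,x)\equiv p_0$, and \eqref{ab} for all $x_0\in\R^n$ and $r\le R_0$, and there is a bounded weak solution $u$ in a ball centered at $0$, such that
\[
\osc_{B_r(0)}u\ge\tfrac1{32}\Theta_\lambda(r)\quad\text{for small }\ r .
\]
If $b\equiv0$ then $p$ is constant, and if $a\equiv0$ then $sp$ is constant.
\end{theorem}

These two theorems lead to the following criteria.

\begin{corollary}\label{corcont}
Let $q>1$, and let $\omega:(0,R_0]\to[0,\infty)$ and $r^{\omega(r)}$ be nondecreasing. Consider all equations \eqref{PDE} with $p\ge q$ and $\omega_{sp}\le\omega$. Their locally bounded weak solutions are all continuous if and only if
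\begin{equation}\label{wiener}
\int_0 r^{\frac{\omega(r)}{q-1}}\,\frac{dr}r=\infty .
\end{equation}
If \eqref{wiener} fails and $0<s_0<\min\{1,n/q\}$, then a bounded discontinuous solution exists already for a model equation with $p\equiv q$ and $s(x,x)\equiv s_0$, and for one with $s\equiv s_0$.
\end{corollary}

\begin{corollary}\label{corholder}
Let $\omega:(0,R_0]\to[0,\infty)$ be nondecreasing. Consider all equations \eqref{PDE} with $\omega_s+\omega_p\le\omega$. Their weak solutions are all locally H\"older continuous if and only if $\omega(r)\ln\frac1r$ is bounded. If it is unbounded, then the counterexample can be chosen bounded, with any one of $s$, $p$ and $sp$ constant.
\end{corollary}

The borderline modulus in \eqref{wiener} is $(q-1)\varpi$, where
\[
\varpi(r):=\frac{\ln\ln(1/r)}{\ln(1/r)},\qquad 0<r\le e^{-e}.
\]
The examples above have $sp<n$ on the diagonal. Our last theorem gives the exact multiple of $\varpi$ for every value of $sp$. It jumps at $sp=n$.

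\begin{theorem}\label{thmcrit}
Suppose that $p\ge q>1$ near $(x_0,x_0)$ and $\omega_\sigma(x_0,r)\le\kappa\varpi(r)$ for small $r$. A weak solution that is bounded near $x_0\in\Omega$ is continuous at $x_0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma(x_0,x_0)<n$ and $\kappa\le q-1$;
\item[(ii)] $\sigma(x_0,x_0)=n$ and $\kappa\le q$;
\item[(iii)] $\sigma(x_0,x_0)>n$ and $\kappa<\infty$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)} the conclusion fails for every larger $\kappa$. This happens for a model equation with $p\equiv q$ and any prescribed value $\sigma(x_0,x_0)\in(0,q)$ in the respective range.
\end{theorem}

\begin{remark}\label{rmkOk}
Suppose $\omega_s(r)+\omega_p(r)\le c_{LH}/\ln\frac1r$. Then Theorem~\ref{thmbdd} applies on small balls, and \eqref{ab} holds with $a=b=A/\ln\frac1r$, where $A=p^+c_{LH}/(p^--1)$. Since $\Theta(r)\ge r$, we have $r^a\Theta^b\ge e^{-2A}$. So Theorem~\ref{thmmod} gives $u\in C^{0,\alpha}_{\rm loc}(\Omega)$ with $\alpha=\lambda e^{-2A}$. This is the main theorem of \cite{Ok}.
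\end{remark}

\begin{remark}
Here are three other cases of \eqref{ODE}.

(a) If $sp$ is log-H\"older continuous and $p$ is merely measurable, we may take $b=\frac{p^+-p^-}{p^--1}$. Bounded solutions then have the modulus $(\ln\frac1r)^{-(p^--1)/(p^+-p^-)}$. This exponent is optimal, even for the model equation with constant $sp<\min\{n,p^-\}$.

(b) If $a=\kappa\varpi$ and $b=0$, then $\Theta$ is a multiple of $\exp(-\frac\lambda{1-\kappa}(\ln\frac1r)^{1-\kappa})$ for $\kappa<1$, and of $(\ln\frac1r)^{-\lambda}$ for $\kappa=1$.

(c) For constant $s$ and $p$ with $sp<n$, the best H\"older exponent is comparable to $\Lambda^{-2/(p-1)}$ as $\Lambda\to\infty$. In contrast, Guerra \cite{Gu} has shown that algebraic dependence on the ellipticity fails for second order equations when $n\ge3$.
\end{remark}

\begin{remark}
We do not claim that Theorem~\ref{thmbdd} is optimal. Where it does not apply, boundedness remains a hypothesis of our continuity results. For $\sigma(x_0,x_0)=n$ we identify the threshold among the multiples of $\varpi$, but not an integral criterion. As in \cite{Ok}, all moduli refer to the diagonal, and away from it the powers in our examples are only measurable.
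\end{remark}

Section~\ref{sec2} collects notation and elementary inequalities, and Section~\ref{sec3} contains the Caccioppoli estimates and the growth lemma. Boundedness is proved in Section~\ref{sec4} and continuity in Section~\ref{sec5}. The examples are constructed in Section~\ref{sec6}.

\section{\bf Preliminaries}\label{sec2}

\subsection{Notation and function spaces}
We write $t_\pm=\max\{\pm t,0\}$, and we abbreviate $p(x,y)$, $\sigma(x,y)$, $K(x,y)$ to $p,\sigma,K$. Bounds and oscillations of solutions are understood up to null sets. Continuity at $x_0$ means that $\osc_{B_r(x_0)}u\to0$ as $r\to0$. In Sections~\ref{sec2}--\ref{sec5}, constants $c$ depend only on $n,s^\pm,p^\pm$, and in particular not on $\Lambda$. Constants $C$ may also depend on $\Lambda$, $\Omega$, the solution and other fixed quantities.

Let $\mathcal C_\Omega=(\Omega\times\R^n)\cup(\R^n\times\Omega)$. The space $\mathbb W(\Omega)$ consists of the measurable $v:\R^n\to\R$ with $v|_\Omega\in L^{p^-_\Omega}(\Omega)$ and $\iint_{\mathcal C_\Omega}|v(x)-v(y)|^pK\,dy\,dx<\infty$. A \emph{weak solution} is a function $u\in\mathbb W(\Omega)$ such that
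\begin{equation}\label{tailspace}
\operatorname*{ess\,sup}_{x\in\Omega}\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+\sigma}}\,dy<\infty
\end{equation}
and, for all $\phi\in\mathbb W(\Omega)$ vanishing outside $\Omega$,
\begin{equation}\label{weak}
\iint_{\mathcal C_\Omega}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\phi(x)-\phi(y))K\,dy\,dx=0 .
\end{equation}
The integrand is symmetric, and it is integrable by Young's inequality. If $u$ is a weak solution, so is $k\pm u$ for $k\in\R$. By \eqref{tailspace}, for a.e. $x\in\Omega$ and all $0<\delta\le1$,
\begin{equation}\label{tail}
\int_{|y-x|\ge\delta}|u(y)|^{p-1}K\,dy\le C\delta^{-n-p^+},\qquad\int_\Omega|u(y)|^{p-1}\,dy\le C .
\end{equation}

Our test functions have the form $\phi=f(u)\zeta$, where $f$ is bounded and Lipschitz and $\zeta$ is Lipschitz with compact support in $\Omega$. They are admissible because $|\phi(x)-\phi(y)|\le C|u(x)-u(y)|+C\min\{1,|x-y|\}$. The \emph{cut-off between} two concentric balls is the continuous function that equals $1$ in the smaller ball, vanishes outside the larger one, and is affine in the radius in between.

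\subsection{Inequalities}
Set $\gamma:=1-s^+$, so that $p-\sigma\ge\gamma p\ge\gamma$. For a ball $B$ of radius $r$ and $t>0$, put
\[
G^+_B(t):=\sup_{B\times B}t^{p-1}r^{-\sigma},\qquad G^-_B(t):=\inf_{B\times B}t^{p-1}r^{-\sigma}.
\]
The second estimate below is a variant of one by Savin and Valdinoci \cite{SV}.

\begin{lemma}
Let $B$ be a ball of radius $r$, let $x\in B$ and $t>0$, and let $A\subset B$ be measurable. Then
\begin{equation}\label{upper}
\int_At^{p-1}\Big(\frac{|x-y|}r\Big)^pK\,dy\le c\Lambda G^+_B(t)\Big(\frac{|A|}{|B|}\Big)^{\gamma/n}.
\end{equation}
If $|A|\le\ell^n$ and $0<\ell\le r/c(n)$, then
\begin{equation}\label{lower}
\int_{B\setminus A}t^{p-1}K\,dy\ge\frac1{c\Lambda}\inf_{B\times B}t^{p-1}\ell^{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{upper} is at most $c\Lambda G^+_B(t)r^{-\gamma}|x-y|^{\gamma-n}$, and $\int_A|x-y|^{\gamma-n}dy\le c|A|^{\gamma/n}$. For \eqref{lower}, note that $B\cap B_{c(n)\ell}(x)$ contains a ball of radius $c(n)\ell/2$. Choose $c(n)$ so that this ball has measure $2\ell^n$, and integrate over its part outside $A$.
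\end{proof}

We also use two standard iteration results \cite[Lemmas 6.1 and 7.1]{Gi}.

\begin{lemma}\label{iter}
{\rm(i)} Let $Z\ge0$ be bounded on $[\rho,r]$, and let $A\ge0$ and $m>0$. If $Z(t_1)\le\frac12Z(t_2)+A(t_2-t_1)^{-m}$ whenever $\rho\le t_1<t_2\le r$, then $Z(\rho)\le c(m)A(r-\rho)^{-m}$.

{\rm(ii)} Let $y_i\ge0$ and $y_{i+1}\le b_1b_2^iy_i^{1+\beta}$, where $b_1,\beta>0$ and $b_2>1$. If $y_0\le b_1^{-1/\beta}b_2^{-1/\beta^2}$, then $y_i\to0$.
\end{lemma}

\section{\bf Caccioppoli estimates and a growth lemma}\label{sec3}

No continuity of the powers is assumed in this section. The first estimate contains no energy term.

\begin{lemma}\label{cacc1}
Let $v$ be a weak solution, $k\in\R$ and $w=(k-v)_+$. Let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$, and suppose that $w$ is bounded on this support. For $\zeta(x)>0$ define
\[
I(x):=\int_{\R^n}(v(y)-k)_+^{p-1}K\,dy,\qquad\Gamma(x):=\int_{\R^n}w(y)^{p-1}\Big(1-\frac{\zeta(y)}{\zeta(x)}\Big)_+^pK\,dy .
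\]
Then $\int w\zeta I\,dx$ is finite and $\int w\zeta I\,dx\le\int w\zeta\Gamma\,dx$.
\end{lemma}

\begin{proof}
Finiteness follows from $w(x)(v(y)-k)_+^{p-1}\le|v(x)-v(y)|^p$. Testing with $\phi=w\zeta$ and using symmetry, we get
\[
\iint_{\{\phi(x)>\phi(y)\}}|v(y)-v(x)|^{p-2}(v(y)-v(x))(\phi(x)-\phi(y))K\,dy\,dx=0 .
\]
The domain of integration contains all pairs with $\phi(x)>0$ and $v(y)>k$, and $\phi(y)=0$ for these pairs. Hence the part where $v(y)\ge v(x)$ contributes at least $\int\phi I\,dx$.

On the remaining part we have $w(y)>w(x)>\tau w(y)$, where $\tau=\zeta(y)/\zeta(x)$. Thus $\tau<1$, and
\[
v(x)-v(y)=w(y)-w(x)\le(1-\tau)w(y),\qquad\phi(x)-\phi(y)\le(1-\tau)\phi(x).
\]
So this part contributes at least $-\int\phi\Gamma\,dx$.
\end{proof}

If $0\le\eta\le1$ and $\eta(x)>0$, the inequality $1-t^{p^+}\le p^+(1-t)$ gives
\begin{equation}\label{power}
\eta(x)^{p^+}\Big(1-\frac{\eta(y)^{p^+}}{\eta(x)^{p^+}}\Big)_+^p\le c\,|\eta(x)-\eta(y)|^p .
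\end{equation}

\begin{lemma}\label{growth}
There is $c_2=c_2(n,s^\pm,p^\pm)$ with the following property. Let $v$ be a weak solution with $v\ge0$ in $B_r\Subset\Omega$, and let $d>0$. Suppose that for a.e. $x\in B_{r/2}$,
\begin{equation}\label{growthhyp}
\int_{\R^n}(v(y)-2d)_+^{p-1}K\,dy\ge c_2\Lambda G^+_{B_r}(d)+\int_{\R^n\setminus B_r}(2d-v(y))_+^{p-1}K\,dy .
\end{equation}
Then $v\ge d$ in $B_{r/4}$.
\end{lemma}

\begin{proof}
Let $H=\Lambda G^+_{B_r}(d)$ and $N=2^{(p^++1)n/\gamma}$. For $i\ge0$ set
\[
\rho_i=(1+2^{-i})\frac r4,\quad k_i=(1+2^{-i})d,\quad A_i=B_{\rho_i}\cap\{v<k_i\},\quad y_i=\frac{|A_i|}{|B_r|}.
\]
It suffices to prove that $y_i\le N^{-i}$ for all $i$. This is clear for $i=0$. Assume it for the indices $0,\dots,i$, so that
\begin{equation}\label{ind}
2^{lp^+}y_l^{\gamma/n}\le2^{-l}\quad\text{for }\ 0\le l\le i .
\end{equation}
Apply Lemma~\ref{cacc1} with $k=k_i$ and $\zeta=\eta^{p^+}$, where $\eta$ is the cut-off between $B_{\rho_{i+1}}$ and $B_{(\rho_i+\rho_{i+1})/2}$. Note that $w\le2d$ in $B_r$. Fix $x$ with $\zeta(x)>0$, and split $\Gamma(x)$ according to the position of $y$.

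The region $\R^n\setminus B_r$ contributes at most the last integral in \eqref{growthhyp}, which is bounded by \eqref{tail}. On $B_r\setminus B_{\rho_0}$ we have $|x-y|\ge r/16$, so this region contributes at most $cH$ by \eqref{upper}. On $B_{\rho_l}\setminus B_{\rho_{l+1}}$ with $0\le l<i$, we have $|x-y|\ge2^{-l-5}r$, and $w(y)=0$ unless $y\in A_l$. By \eqref{upper} and \eqref{ind}, this annulus contributes at most $c2^{lp^+}y_l^{\gamma/n}H\le c2^{-l}H$. Finally, by \eqref{power}, \eqref{upper} and \eqref{ind}, the contribution of $B_{\rho_i}$ to $\zeta(x)\Gamma(x)$ is at most
\[
c\,2^{ip^+}\int_{A_i}d^{p-1}\Big(\frac{|x-y|}r\Big)^pK\,dy\le c\,2^{-i}H .
\]
Since $I(x)$ is at least the left side of \eqref{growthhyp}, Lemma~\ref{cacc1} yields
\[
(c_2-c)H\int w\zeta\,dx\le c\,2^{-i}H\int_{B_{\rho_i}}w\,dx\le c\,2^{-i}Hd\,|A_i| .
\]
Also $\int w\zeta\,dx\ge2^{-i-1}d\,|A_{i+1}|$. Hence $y_{i+1}\le y_i/N$ if $c_2$ is large, and this closes the induction.
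\end{proof}

For unbounded solutions we need a second estimate. Given a weak solution $u$ and concentric balls $B_\rho$, write
\[
A(k,\rho):=B_\rho\cap\{u>k\},\qquad E(k,\rho):=\int_{B_\rho}\int_{B_\rho}|(u(x)-k)_+-(u(y)-k)_+|^pK\,dy\,dx .
\]

\begin{lemma}\label{cacc2}
Let $B_r\Subset\Omega$, $0<\rho<r\le\frac12$ and $k\ge0$. Then
\[
E(k,\rho)\le\frac C{(r-\rho)^{n+p^+}}\int_{A(k,r)}uV_r\,dx,\quad\text{where }\ V_r(x):=1+\int_{A(u(x),r)}\frac{u(x)^{p-1}}{|x-y|^{n+\sigma-p}}\,dy,
\]
and $C$ does not depend on $k,\rho,r$.
\end{lemma}

\begin{proof}
Let $\rho\le t_1<t_2\le r$, and let $\eta$ be the cut-off between $B_{t_1}$ and $B_{(t_1+t_2)/2}$. Put $w=(u-k)_+$ and $w_l=\min\{w,l\}$. Test with $\phi=w_l\eta$, and by symmetry integrate only over $\{u(y)>u(x)\}$. We estimate $X:=(u(y)-u(x))^{p-1}(\phi(y)-\phi(x))$ from below, using
\[
\phi(y)-\phi(x)=\eta(y)(w_l(y)-w_l(x))+w_l(x)(\eta(y)-\eta(x)).
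\]
If $w(x)>0$, then $u(y)-u(x)=w(y)-w(x)$. So for $x,y\in B_{t_2}$, Young's inequality gives
\[
X\ge\eta(y)|w_l(y)-w_l(x)|^p-\tfrac12|w(y)-w(x)|^p-c\,w(x)^p|\eta(y)-\eta(x)|^p .
\]
If $x\notin B_{t_2}$, then $X\ge0$. If $x\in B_{t_2}$ and $y\notin B_{t_2}$, then $X\ge-|u(y)|^{p-1}w(x)\eta(x)$, and we use \eqref{tail} with $\delta=(t_2-t_1)/2$. Letting $l\to\infty$, we obtain
\[
E(k,t_1)\le\tfrac12E(k,t_2)+C(t_2-t_1)^{-n-p^+}\int_{A(k,r)}uV_r\,dx .
\]
Now apply Lemma~\ref{iter}(i).
\end{proof}

\section{\bf Local boundedness}\label{sec4}

\begin{proof}[{\bf Proof of Theorem~\ref{thmbdd}}]
It is enough to bound $u$ from above. All balls are centered at $x_0$, and infima are taken over $B_R\times B_R$. Let $\chi=s-n/p$, so that $\sigma=p\chi+n$. For $\mu\ge0$ define
\[
g(\mu):=\inf p(1+\mu\chi),\qquad h(\mu):=\inf p\big(\mu(1-\chi)-1\big).
\]
Call $\mu$ \emph{attained} if for every $r<R$ there is $C$ such that $|A(k,r)|\le Ck^{-n\mu}$ for all $k\ge1$. Since $u\in L^{p^-}(\Omega)$, the value $p^-/n$ is attained.

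\textit{Step 1 (Two estimates).} Suppose that $0\le k<k'$, $|A(k,\rho)|\le\ell^n$ and $0<\ell\le\rho/c(n)$. Integrating over $x\in A(k',\rho)$ and $y\in B_\rho\setminus A(k,\rho)$, we get from \eqref{lower} that
\begin{equation}\label{level}
|A(k',\rho)|\,\inf\,(k'-k)^p\ell^{-\sigma}\le CE(k,\rho).
\end{equation}

Next let $\mu$ be attained, $r<R$, $x\in B_r$, $t=u(x)\ge1$ and $\ell=t^{-\mu}$. We bound the integrand of $V_r(x)$ in three cases.
\begin{itemize}
\item If $|x-y|\le\ell$, it is at most $t^{p-1}\ell^{p-\sigma}\,\ell^{-\gamma}|x-y|^{\gamma-n}$.
\item If $|x-y|>\ell$ and $p-\sigma\le n$, it is at most $t^{p-1}\ell^{p-\sigma}\,\ell^{-n}$.
\item If $p-\sigma>n$, it is at most $u(y)^{p-1}$.
\end{itemize}
Using $|A(t,r)|\le C\ell^n$ and \eqref{tail}, we find
\begin{equation}\label{V}
V_r(x)\le C+C\sup_{B_R\times B_R}t^{p-1-\mu(p-\sigma)}=C+Ct^{n\mu-1-h(\mu)} .
\end{equation}

\textit{Step 2 (Every $\mu$ is attained).} By hypothesis we can choose $\mu_0$ with
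\[
\max\{0,-\chi^-_{B_R}\}<1/\mu_0<1-\chi^+_{B_R}.
\]
Then $g(\mu_0)>0$ and $h(\mu_0)>0$. Put $\delta=\min\{p^--1,g(\mu_0)\}$. We show that if $\mu\ge p^-/n$ is attained, then so is $\mu+\delta/n$. Let $\rho<r<R$. For large $k$, \eqref{level} with $k'=2k$ and $\ell=Ck^{-\mu}$ gives
\[
|A(2k,\rho)|\le Ck^{-n\mu-g(\mu)}E(k,\rho).
\]
If $\mu\le\mu_0$, then $g(\mu)\ge\delta$ because $g$ is concave and $g(0)\ge p^-$. In this case it suffices to use $E(k,\rho)\le C$.

If $\mu>\mu_0$, then $\nu:=\min\{n\mu-1,h(\mu)\}>0$, because $h$ is increasing. Lemma~\ref{cacc2} and \eqref{V} give
\[
E(k,\rho)\le C\int_{A(k,r)}u^{n\mu-\nu}\,dx\le C\sum_{i\ge0}(2^ik)^{-\nu}\le Ck^{-\nu}.
\]
It remains to check that $g(\mu)+\nu\ge\delta$. First, $g(\mu)+n\mu-1=\inf(p+\mu\sigma)-1\ge\delta$. Second, $g+h$ is an infimum of affine functions of $\mu$ with slopes
\[
p\chi+\tilde p(1-\tilde\chi)=\sigma+\tilde p-\tilde\sigma>0,
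\]
where the tilde denotes evaluation at a second pair of points. So $g(\mu)+h(\mu)\ge g(\mu_0)+h(\mu_0)\ge\delta$.

\textit{Step 3 (Iteration).} By Step 2, $u_+\in L^m(B_{3R/4})$ for all $m<\infty$. Moreover, \eqref{V} with $\mu=1/\gamma$ shows that $V_{3R/4}$ is bounded on $A(1,3R/4)$. Let $R/2\le\rho<r\le3R/4$ and $k_0\le k<k'\le k+1$, with $k_0$ large. Combining Lemma~\ref{cacc2}, H\"older's inequality and \eqref{level} with $\ell^n=|A(k,r)|$, we obtain
\[
|A(k',\rho)|\le C(k'-k)^{-p^+}(r-\rho)^{-n-p^+}|A(k,r)|^{1+\frac{s^-}{2n}},
\]
where $C$ is independent of $k_0$. For large $k_0$, Lemma~\ref{iter}(ii) therefore applies to
\[
y_i=\big|A\big(k_0+1-2^{-i},\,(2+2^{-i})R/4\big)\big|.
\]
Hence $u\le k_0+1$ in $B_{R/2}$.
\end{proof}

\section{\bf Continuity}\label{sec5}

As in \cite{Si,DKP}, we reduce the oscillation one scale at a time and control the tail by the preceding steps.

\begin{proof}[{\bf Proof of Theorem~\ref{thmmod}}]
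We may assume that $\Theta(0+)=0$, since otherwise there is nothing to prove. Let $\epsilon=s^-/(12p^+)$, and take $c_0$ so large that $\lambda(1+\sup b)\le\epsilon$. One more condition on $c_0$ appears in Step 3.

\textit{Step 1 (Choice of the scales).} Put $\xi(r)=r^{a(r)}\Theta(r)^{b(r)}\le1$, so that $r\Theta'=\lambda\xi\Theta$. Let $\rho\le r$. The monotonicity of $r^{b(r)}$ gives $(b(r)-b(\rho))\ln\frac1r\le b(\rho)\ln\frac r\rho$. Since $\Theta(r)\ge r^\lambda$, it follows that
\begin{equation}\label{slow}
\xi(\rho)\le r^{a(r)}\Theta(r)^{b(\rho)}\le\xi(r)\,r^{-\lambda(b(r)-b(\rho))_+}\le(r/\rho)^\epsilon\,\xi(r).
\end{equation}
Let $M=1+\osc_{B_R(x_0)}u$, and choose $r_0\le R$ with $\Theta(r_0)\le1/M$. With an index $j_0$ to be fixed later, define
\[
r_j=4^{-j}r_0,\quad B_j=B_{r_j}(x_0),\quad\theta_j=M\min\Big\{1,\frac{\Theta(r_j)}{\Theta(r_{j_0})}\Big\},\quad g_j=G^-_{B_j}(\theta_j).
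\]
Then $4^{-\lambda}\theta_j\le\theta_{j+1}\le\theta_j$, and therefore
\begin{equation}\label{ggrow}
g_i\le4^{(\epsilon p^+-s^-)(j-i)}g_j\quad\text{for }\ i\le j .
\end{equation}
Also $\Theta(r_i)\le\theta_i\le1/\Theta(r_i)$. Hence \eqref{ab} implies
\[
G^+_{B_i}\big(\theta_i\xi(r_i)\big)\le\xi(r_i)^{p^-_{B_i}-1}\,\Theta(r_i)^{-\omega_p(x_0,r_i)}\,r_i^{-\omega_\sigma(x_0,r_i)}\,g_i\le g_i .
\]
For $i\le j$, \eqref{slow} gives
\[
\theta_i-\theta_{j+1}\le\theta_i\ln\frac{\theta_i}{\theta_{j+1}}\le\lambda\theta_i\int_{r_{j+1}}^{r_i}\xi(\rho)\frac{d\rho}\rho\le c\lambda4^{\epsilon(j-i)}\theta_i\xi(r_i).
\]
The last three estimates yield, for $j\ge j_0$,
\begin{equation}\label{sum}
\sum_{i=0}^jG^+_{B_i}(\theta_i-\theta_{j+1})\le c\lambda^{p^--1}\sum_{i=0}^j4^{(2\epsilon p^+-s^-)(j-i)}g_j\le c\lambda^{p^--1}g_j .
\end{equation}

\textit{Step 2 (Induction).} We construct nested intervals $[m_j,m_j+\theta_j]$ that contain $u(x)$ for a.e. $x\in B_j$. For $j\le j_0$ take $m_j=\inf_{B_R(x_0)}u$. Suppose that the intervals have been found up to some $j\ge j_0$.

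One of the two solutions $u-m_j$ and $m_j+\theta_j-u$ is at least $\theta_j/2$ on at least half of $B_j$. Call it $v$, and set $d=\theta_j-\theta_{j+1}\in(0,\theta_j/8]$. Since the intervals are nested, $v\ge\theta_j-\theta_i$ in $B_i$ for $i\le j$. Thus $v\ge0$ in $B_j$, and
\begin{equation}\label{nested}
2d-v\le2(\theta_i-\theta_{j+1})\quad\text{in }\ B_i,\qquad 0\le i\le j .
\end{equation}
If $v\ge d$ in $B_{j+1}$, we obtain the next interval by moving one endpoint by $d$. So it suffices to verify \eqref{growthhyp} in $B_j$.

\textit{Step 3 (Tail estimates).} Let $|x-x_0|<r_j/2$. Since $v-2d\ge\theta_j/4$ on half of $B_j$, the left side of \eqref{growthhyp} is at least $g_j/(c_3\Lambda)$, where $c_3=c_3(n,p^+)$.

For $y\in B_i\setminus B_{i+1}$ with $i<j$, we have $|x-y|\ge r_i/8$. For $y\notin B_0$, we have $|x-y|\ge r_0/2$ and $2d-v(y)\le|u(y)|+C$, where $C$ is independent of $j$ and $j_0$. By \eqref{nested}, \eqref{upper}, \eqref{tail} and \eqref{sum}, the right side of \eqref{growthhyp} is at most
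\[
c\Lambda\sum_{i=0}^jG^+_{B_i}(\theta_i-\theta_{j+1})+T\le c_4\Lambda\lambda^{p^--1}g_j+T ,
\]
where $c_4=c_4(n,s^\pm,p^\pm)$ and $T$ is independent of $j$ and $j_0$.

Fix $c_0$ so that $2c_3c_4\Lambda^2\lambda^{p^--1}\le1$. By \eqref{ggrow}, $g_j\ge g_{j_0}\ge r_{j_0}^{-s^-}$. So we can fix $j_0$ such that $g_j\ge2c_3\Lambda T$ for all $j\ge j_0$. Then \eqref{growthhyp} holds, and the induction is complete.

We have shown that $\osc_{B_j}u\le\theta_j$ for all $j$. The theorem follows with $C=4M/\Theta(r_{j_0})$.
\end{proof}

Taking $a=\omega/(q-1)$ and $b=(p^+-q)/(q-1)$, we obtain the sufficiency of \eqref{wiener} in Corollary~\ref{corcont}. The choice $\omega=(q-1)\varpi$ gives case (i) of Theorem~\ref{thmcrit}. The sufficiency in Corollary~\ref{corholder} was explained in Remark~\ref{rmkOk}.

In the critical case we treat many scales at once, using an exponential weight in the spirit of Agmon \cite{Ag}.

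\begin{proof}[{\bf Proof of Theorem~\ref{thmcrit}, cases (ii) and (iii)}]
Let $x_0=0$, $r_j=4^{-j}$, $B_j=B_{r_j}(0)$ and $g_j=G^-_{B_j}(1)$. In case (ii) we may take $\kappa=q$. For large $j$ we have $p\ge q$ on $B_j\times B_j$, and
\begin{equation}\label{gj}
r_j^{-\sigma(0,0)}\le G^+_{B_j}(1)\le(2j)^\kappa g_j,\qquad g_{j+1}\ge4^{s^-}g_j .
\end{equation}

\textit{Step 1 (Setting).} Suppose that $u$ is discontinuous at $0$. After adding a constant, $\inf_{B_j}u\to-L$ and $\sup_{B_j}u\to L$ for some $L>0$. Let $\mathcal N$ be the set of $j\ge1$ such that $u\ge0$ on at least half of $B_j$. Replacing $u$ by $-u$ if necessary, we find infinitely many $J\in\mathcal N$ with
\begin{equation}\label{dense}
\sum_{l\in\mathcal N,\ l<J}\frac1l\ge\frac13\ln J .
\end{equation}
Fix $N$ with $s^-(N/3-\kappa)/n>\kappa$. Let $0<d\le\min\{L,1\}/8$, and put
\[
v=u+L+d/2,\qquad w=(4d-v)_+ .
\]
Choose $j_0\ge N$ such that $v\ge0$ in $B_{j_0}\Subset\Omega$ and the properties above hold for $j\ge j_0$. With $I$ as in Lemma~\ref{cacc1} for $k=4d$, we have
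\begin{equation}\label{Ilow}
I\ge\delta g_l\quad\text{in }\ B_l,\qquad\text{for }\ l\in\mathcal N,\ l\ge j_0 .
\end{equation}
Here $\delta>0$ depends only on $n,p^+,\Lambda$ and $L$.

\textit{Step 2 (Density estimate).} We claim that, if $d$ is small, then for all large $J\in\mathcal N$ satisfying \eqref{dense},
\begin{equation}\label{density}
|B_J\cap\{v<3d\}|\le CJ^{\kappa-N/3}r_J^n ,
\end{equation}
with $C$ independent of $J$. In case (iii) this follows from $\int_{B_{j_0}}wI\,dx<\infty$. Indeed, by \eqref{Ilow} and \eqref{gj}, the left side is at most $C/g_J\le CJ^\kappa r_J^{\sigma(0,0)}$.

Consider case (ii). Let $\eta_l$ be the cut-off between $B_{l+1}$ and $B_l$, and let $j_1\in\mathcal N$ with $j_1\ge j_0+3$. We apply Lemma~\ref{cacc1} with
\[
\zeta=\eta_{j_0+1}^{p^+}e^h,\qquad h=\sum_{l\in\mathcal N,\ j_1\le l<J}\frac Nl\,\eta_l .
\]
Since $h\ge0$ and $h=0$ outside $B_{j_1}$, the estimates \eqref{power}, \eqref{upper} and \eqref{tail} show that $w\zeta\Gamma\le C$ outside $B_{j_1}$.

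Now let $x\in B_j\setminus B_{j+1}$ with $j\ge j_1$, and let $l$ be the largest element of $\mathcal N\cap[j_1,j]$. By \eqref{tail}, the points $y\notin B_{j_0+2}$ contribute to $\Gamma(x)$ at most a constant $T$ that is independent of $j_1$ and $J$. The points $y\in B_{l+1}$ contribute nothing, because $h(y)\ge h(x)$ there. For $y\in B_i\setminus B_{i+1}$ with $j_0+2\le i\le l$,
\[
\Big(1-\frac{\zeta(y)}{\zeta(x)}\Big)_+\le\frac Ni\sum_{l'=i}^l|\eta_{l'}(x)-\eta_{l'}(y)|\le c\,\frac Ni\,(l-i+1)\frac{|x-y|}{r_i}.
\]
The last step holds because $|x-y|\ge3r_i/16$ if $i\le j-2$, while otherwise the cut-offs in the sum are $c/r_i$-Lipschitz. Recall that $N/i\le1$, $w\le4d\le1$ in $B_{j_0}$, and $p\ge q=\kappa$. So \eqref{upper} and \eqref{gj} give
\[
\Gamma(x)\le T+c\Lambda d^{q-1}\sum_{i=j_0+2}^l\Big(\frac Ni\Big)^q(l-i+1)^{p^+}i^qg_i\le T+c\Lambda d^{q-1}N^qg_l .
\]

Fix $d$ so that $c\Lambda d^{q-1}N^q\le\delta/4$; this condition does not involve $j_0$ or $j_1$. Then fix $j_0$, and finally $j_1$ so that $T\le\delta g_{j_1}/4$. By \eqref{Ilow}, $\Gamma\le I/2$ in $B_{j_1}$. Lemma~\ref{cacc1} now gives $\int_{B_{j_1}}w\zeta I\,dx\le C$. In $B_J$ we have $\zeta\ge J^{N/3}/C$ by \eqref{dense}, and $I\ge J^{-\kappa}r_J^{-n}/C$ by \eqref{Ilow} and \eqref{gj}. This proves \eqref{density}.

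\textit{Step 3 (Conclusion).} We check \eqref{growthhyp} in $B_J$. Apply \eqref{lower} with $A=B_J\cap\{v<3d\}$ and with $\ell^n$ equal to the right side of \eqref{density}. It shows that the left side of \eqref{growthhyp} is at least
\[
C^{-1}(r_J/\ell)^{s^-}g_J\ge C^{-1}J^{s^-(N/3-\kappa)/n}g_J .
\]
By \eqref{upper}, \eqref{tail} and \eqref{gj}, the right side is at most $C+C\sum_{i=j_0}^Ji^\kappa g_i\le CJ^\kappa g_J$. By the choice of $N$, Lemma~\ref{growth} applies for some large $J$ and gives $v\ge d$ in $B_{J+1}$. This contradicts $\inf_{B_{J+1}}v\le d/2$.
\end{proof}

\section{\bf Optimality}\label{sec6}

The geometry of our examples resembles the saddle point constructions in \cite{Zh,BBCK,Ba}: two well-connected regions, with opposite values of $u$, meet at the origin. To obtain the exact modulus, we prescribe $u$ first. We then cancel its fractional $p$-Laplacian by an explicit flux between neighboring scales, and realize this flux by changing the powers.

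Fix $s_0\in(0,1)$ and $p_0>1$. Put $\sigma_0=s_0p_0$ and $J_0(t)=|t|^{p_0-2}t$. In this section $c$ depends only on $n,s_0,p_0$, and balls are centered at $0$ unless stated otherwise.

Choose an integer $k\ge2$ with $k(p_0-1)\ge1$. Let $\psi$ be the radial $C^2$ function that equals $1$ in $B_{1/16}$, vanishes outside $B_{1/8}$, and in between has radial derivative proportional to $(|x|-\frac1{16})^k(\frac18-|x|)^k$.

\begin{lemma}\label{bump}
For $x\in\R^n$ and $0<t\le1$, the mean of $J_0(\psi(x+z)-\psi(x))$ over the sphere $|z|=t$ has absolute value at most $ct^{p_0}$.
\end{lemma}

\begin{proof}
Let $X=\nabla\psi(x)\cdot z$ and $Y=\psi(x+z)-\psi(x)$. Since $J_0(X)$ has mean zero, it suffices to estimate the mean of $|J_0(Y)-J_0(X)|$. If $p_0\ge2$, this function is at most $ct^{p_0-2}t^2$.

Let $p_0<2$, and let $\delta$ be the distance from $x$ to $\{\nabla\psi=0\}$. If $t\ge\delta$, then $|X|+|Y|\le ct^{k+1}$, and we use $(k+1)(p_0-1)\ge p_0$. If $t<\delta$, then $|Y-X|\le c\delta^{k-1}t^2$ and $|\nabla\psi(x)|\ge\delta^k/c$. We have
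\[
|J_0(Y)-J_0(X)|\le c|X|^{p_0-2}|Y-X|,
\]
as one sees by distinguishing whether $|Y-X|\le|X|/2$ or not. Since $p_0-2>-1$, the mean of $|X|^{p_0-2}$ is at most $c(\delta^kt)^{p_0-2}$. This gives the bound $c\delta^{k(p_0-1)-1}t^{p_0}\le ct^{p_0}$.
\end{proof}

Let $\beta\ge0$; a positive $\beta$ is needed only when $\sigma_0=n$. Choose $R_*\le e^{-e}$ with $\beta\varpi(R_*)\le s_0/2$, and set
\[
\omega_0(t)=\beta\varpi(\min\{t,R_*\}),\qquad\omega_0(0)=0,\qquad m(t)=t^{\omega_0(t)} .
\]
Then $m(t)=(\ln\frac1t)^{-\beta}$ for $t\le R_*$. Moreover, $m$ is nondecreasing and $t^{-s_0/2}m(t)$ is nonincreasing.

\begin{lemma}\label{construct}
There is $c_*=c_*(n,s_0,p_0)$ with the following property. Let $\Lambda\ge1$ and $r_j=4^{-j}R$ with $R\le\frac12$. For $j\ge1$, let $0<\theta_j<\theta_{j-1}\le4^{s_0}\theta_j$, and let the points $(\sigma_j,p_j)$ lie in a compact subset of $\{(\sigma,p):0<\sigma<p,\ p>1\}$. Put
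\[
Q_j=\sum_{i\ge j}\theta_i^{p_0-1}m(r_i)\,r_i^{n-\sigma_0}.
\]
Assume that $\sum_jQ_j<\infty$ and
\begin{equation}\label{cond}
\Lambda^2(\theta_{j-1}-\theta_j)^{p_j-1}r_{j-1}^{n-\sigma_j}\ge c_*Q_j\quad\text{for }\ j\ge1 .
\end{equation}
Then there are $s,p,K$ satisfying \eqref{structure} and a bounded weak solution $u$ in $\Omega=B_{r_1}$ with $\osc_{B_{r_j}}u=2\theta_j$. At every $(x,y)$, the pair $(\sigma,p)$ either equals $(\sigma_0-\omega_0(|x-y|),p_0)$, or lies on the segment from this point to $(\sigma_j,p_j)$ for some $j\ge1$ with $3r_{j+1}\le|x-y|$.
\end{lemma}

\begin{proof}
\textit{Step 1 (The function $u$).} Let $z_0=(\frac12,0,\dots,0)$, $S_j=B_{r_j}\setminus B_{r_{j+1}}$ and $H_j^\pm=B_{r_j/16}(\pm r_jz_0)\subset S_j$. Define
\[
u(x)=\sum_{j\ge0}\theta_j\big[\psi(x/r_j-z_0)-\psi(x/r_j+z_0)\big].
\]
The $j$-th term is supported in $\{\frac38r_j\le|x|\le\frac58r_j\}$. So $|u|\le\theta_j$ in $B_{r_j}$, and $u=\pm\theta_j$ in $H_j^\pm$. Set
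\[
\Phi_0(x,y)=J_0(u(x)-u(y))\,m(|x-y|)\,|x-y|^{-n-\sigma_0}.
\]
Let $x\in S_j$. The ball $B_{r_j/32}(x)$ meets the support of at most one of the bumps, so Lemma~\ref{bump} applies there after scaling. Outside this ball, $|u(x)-u(y)|\le c\theta_j(|x-y|/r_j)^{s_0}$, because $\theta_i\le\theta_j(r_i/r_j)^{s_0}$ for $i\le j$. Hence, for every $\epsilon>0$,
\begin{equation}\label{Fbound}
\begin{split}
\Big|\int_{|y-x|>\epsilon}\Phi_0\,dy\Big|&\le c\,\theta_j^{p_0-1}\int_0^\infty\min\Big\{\Big(\frac t{r_j}\Big)^{p_0},\Big(\frac t{r_j}\Big)^{\sigma_0-s_0}\Big\}\frac{m(t)}{t^{\sigma_0}}\frac{dt}t\\
&\le c\,\theta_j^{p_0-1}m(r_j)\,r_j^{-\sigma_0}.
\end{split}
\end{equation}
The same majorant shows that $F(x):=\lim_{\epsilon\to0}\int_{|y-x|>\epsilon}\Phi_0\,dy$ exists.

\textit{Step 2 (The correcting flux).} For $x\in S_j$ with $j\ge1$, put
\[
f^\pm(x)=F_\pm(x)+\frac{\mathbf 1_{H_j^\pm}(x)}{|H_j^\pm|}\int_{B_{r_{j+1}}}F_\pm\,dy .
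\]
Then $\int_{S_j}f^\pm\,dx=\int_{B_{r_j}}F_\pm\,dx$, and $0\le f^\pm\le cr_j^{-n}Q_j$ in $S_j$ by \eqref{Fbound}. Let $P_j=S_j\times(H^+_{j-1}\cup H^-_{j-1})$ for $j\ge1$. These sets and their reflections in the diagonal are pairwise disjoint. Define
\[
\Phi_1(x,y)=-\Phi_1(y,x)=\mp\frac{f^\pm(x)}{|H_{j-1}^\pm|}\quad\text{for }\ x\in S_j,\ y\in H^\pm_{j-1},
\]
and $\Phi_1=0$ elsewhere. For $x\in S_j$ with $j\ge1$,
\[
\int_{\R^n}\Phi_1\,dy=-f^+(x)+f^-(x)+\frac{\mathbf 1_{H_j^+}(x)}{|H_j^+|}\int_{S_{j+1}}f^+dy-\frac{\mathbf 1_{H_j^-}(x)}{|H_j^-|}\int_{S_{j+1}}f^-dy=-F(x).
\]
Let $\Phi=\Phi_0+\Phi_1$. The functions $F_\epsilon(x):=\int_{|y-x|>\epsilon}\Phi\,dy$ therefore tend to $0$ in $B_{r_1}\setminus\{0\}$. They are bounded by $cr_j^{-n}Q_j$ in $S_j$ for all $j\ge0$, and this majorant is integrable over $B_{r_0}$.

On $P_j$ we have
\[
3r_{j+1}\le|x-y|\le r_{j-1},\qquad\theta_{j-1}-\theta_j\le|u(x)-u(y)|\le8\theta_j,\qquad\Phi_0\Phi_1\ge0 .
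\]
Hence, for a constant that we take as $c_*$,
\begin{equation}\label{between}
0<|\Phi_0|\le|\Phi|\le c_*r_{j-1}^{-2n}Q_j\quad\text{on }\ P_j .
\end{equation}

\textit{Step 3 (The powers).} For $(x,y)\in P_j$ and $\tau\in[0,1]$, let
\[
(\sigma^\tau,p^\tau)=(1-\tau)\big(\sigma_0-\omega_0(|x-y|),p_0\big)+\tau(\sigma_j,p_j),\qquad Y(\tau)=\Lambda^{2\tau}\frac{|u(x)-u(y)|^{p^\tau-1}}{|x-y|^{n+\sigma^\tau}} .
\]
By \eqref{between} and \eqref{cond}, $Y(0)\le|\Phi(x,y)|\le Y(1)$. Let $\tau(x,y)=\tau(y,x)$ be the smallest $\tau$ with $Y(\tau)=|\Phi(x,y)|$. It is measurable, because $\ln Y$ is affine in $\tau$. Put $\tau=0$ for all other pairs, and define
\[
p=p^\tau,\qquad s=\sigma^\tau/p^\tau,\qquad K=\Lambda^{2\tau-1}|x-y|^{-n-\sigma^\tau}.
\]
Then \eqref{structure} holds, since the set $\{0<\sigma<p,\ p>1\}$ is convex. Moreover,
\[
|u(x)-u(y)|^{p-2}(u(x)-u(y))K=\Lambda^{-1}\Phi .
\]

\textit{Step 4 (The weak formulation).} For bounded measurable $\phi$ vanishing outside $B_{r_0}$, antisymmetry gives
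\[
\iint_{|x-y|>\epsilon}\Phi(x,y)(\phi(x)-\phi(y))\,dy\,dx=2\int_{B_{r_0}}\phi F_\epsilon\,dx .
\]
For $\phi=u$, the integrand on the left is nonnegative and the right side stays bounded as $\epsilon\to0$. So $u\in\mathbb W(\Omega)$. For bounded $\phi\in\mathbb W(\Omega)$ vanishing outside $\Omega$, dominated convergence yields \eqref{weak}. General test functions are handled by truncation and another use of dominated convergence. Finally, \eqref{tailspace} holds because $u$ is bounded.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thmsharp}}]
We apply Lemma~\ref{construct} with $\beta=0$, a small $R$, and $\theta_j=\Theta(r_{j+2})$. Since $r\Theta'\le s_0\Theta$ near $0$, we have $\theta_{j-1}\le4^{s_0}\theta_j$. Since $\sigma_0<n$, we have $Q_j\le c\theta_j^{p_0-1}r_j^{n-\sigma_0}$. So \eqref{cond} follows from
\begin{equation}\label{cond2}
\Lambda^2d_j^{p_j-1}r_{j-1}^{\sigma_0-\sigma_j}\ge c_5\theta_j^{p_0-1},\qquad d_j:=\theta_{j-1}-\theta_j ,
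\end{equation}
with a suitable $c_5=c_5(n,s_0,p_0)$. Put $a_j=a(r_{j+1})\le1$ and $b_j=b(r_{j+1})$. Both $a$ and $b$ are nondecreasing, so integrating \eqref{ODE} over $(r_{j+2},r_{j+1})$ gives
\begin{equation}\label{dj}
d_j\ge\lambda r_{j+2}^{a_j}\theta_j^{1+b_j}\ge\tfrac\lambda{64}\,r_{j-1}^{a_j}\theta_j^{1+b_j}.
\end{equation}
For $j\ge1$ choose
\[
p_j=1+\frac{p_0-1}{1+b_j},\qquad\sigma_j=\sigma_0+(p_j-1)a_j .
\]
For small $R$ these points satisfy the compactness requirement, by the assumptions on $a(0+)$ and $b(0+)$. The left side of \eqref{cond2} is at least
\[
\Lambda^2(\lambda/64)^{p_j-1}\theta_j^{p_0-1}\ge(c_1/64)^{p_j-1}\theta_j^{p_0-1}\ge2c_5\theta_j^{p_0-1},
\]
provided that $c_1$ is large. So the lemma applies.

Pairs of points in a ball of radius $r$, with any center, only involve indices $j$ with $r_{j+1}<r$. By monotonicity, such pairs satisfy
\[
1+\frac{p_0-1}{1+b(r)}\le p\le p_0,\qquad\sigma_0\le\sigma\le\sigma_0+\frac{(p_0-1)a(r)}{1+b(r)} .
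\]
This implies \eqref{ab}, and also the last assertion of the theorem. Finally, for $r_j\le r\le r_{j-1}$ we have $\osc_{B_r}u\ge2\Theta(r_{j+2})\ge\Theta(r)/32$.
\end{proof}

\begin{remark}\label{consts}
If $b\equiv0$, the same $\theta_j$ can be realized with constant order. Take instead $p_j=p_0+\delta_j$ and $\sigma_j=s_0p_j$, where $\delta_j\ge0$ is bounded. Then $s\equiv s_0$ and $p\ge p_0$. By \eqref{dj} and the choice of $c_1$, \eqref{cond2} holds as soon as
\[
Z_j:=d_j^{\delta_j}\,r_{j-1}^{(p_0-1)a_j-s_0\delta_j}\ge\tfrac12 .
\]
\end{remark}

\begin{proof}[{\bf Proof of necessity in Corollary~\ref{corcont}}]
Suppose that \eqref{wiener} fails. Decrease $R_0$ and replace $\omega$ by $\min\{\omega,2(q-1)\varpi\}$. This preserves the monotonicity assumptions and the convergence of the integral. Take $p_0=q$, $a=\omega/(q-1)$, $b=0$, $\Lambda=1$ and $\lambda=c_1$. Then $r^{a(r)}\to0$ and $\Theta(0+)>0$, so Theorem~\ref{thmsharp} gives the example with $p\equiv q$.

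For $s\equiv s_0$, use Remark~\ref{consts} with $\delta_j=\omega(r_{j+1})/s_0$. Then $\omega_\sigma\le\omega$ and $Z_j=d_j^{\delta_j}$. By \eqref{dj}, $d_j\ge\frac\lambda4\Theta(0+)(\ln\frac1{r_{j+1}})^{-2}$, while $\delta_j\le c\varpi(r_{j+1})$. So $Z_j\ge\frac12$ for all $j$ if $R$ is small.
\end{proof}

\begin{proof}[{\bf Proof of necessity in Corollary~\ref{corholder}}]
Suppose that $\omega(r)\ln\frac1r$ is unbounded. Decreasing $R_0$ and replacing $\omega$ by $\min\{\omega,\varpi\}$, we may assume that $\omega(0+)=0$. Let $s_0p_0<n$ and $\lambda=s_0/4$, and take $\Lambda$ large.

Theorem~\ref{thmsharp} with $(a,b)=(\epsilon\omega,0)$ gives an example with constant $p$. With $(a,b)=(0,\epsilon\omega)$ it gives one with constant $sp$. For constant $s$, take $(a,b)=(\epsilon\omega,0)$ and $\delta_j=2(p_0-1)a_j/s_0$ in Remark~\ref{consts}. Since $d_j\ge\lambda r_{j+2}^{a_j+\lambda}$, we have $Z_j=(d_jr_{j-1}^{-s_0/2})^{\delta_j}\ge1$ for small $R$. In all three cases $\omega_s+\omega_p\le\omega$ if $\epsilon>0$ is small.

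Suppose that $u$ were H\"older continuous at $0$. Then $\Theta(r)\le r^\alpha$ on some interval $(0,R_1]$, with $0<\alpha<1$. By \eqref{ODE} and the monotonicity of $\omega$,
\[
\alpha\ln\frac1r\le\ln\frac1{\Theta(r)}\le C+\lambda\int_r^{R_1}\rho^{\alpha\epsilon\omega(r)}\frac{d\rho}\rho\le C+\frac\lambda{\alpha\epsilon\,\omega(r)} .
\]
So $\omega(r)\ln\frac1r$ would be bounded, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of optimality in Theorem~\ref{thmcrit}}]
For (i), use Corollary~\ref{corcont} with $\omega=\kappa\varpi$.

For (ii), let $p_0=q>n$, $s_0=n/q$ and $q<\beta<\kappa$. We apply Lemma~\ref{construct} with $\Lambda=1$, $(\sigma_j,p_j)=(n,q)$ and
\[
\theta_j=1+A\sum_{i>j}\Big(\ln\frac1{r_i}\Big)^{-\frac{\beta-1}{q-1}} .
\]
The series converges because $\beta>q$. For any $A>0$, we have $\theta_0\le4^{s_0}$ if $R\le R_*$ is small enough. Then $Q_j\le C(\ln\frac1{r_j})^{1-\beta}$, where $C$ is independent of $A$ and $R$. This is summable, since $\beta>q>n\ge2$. Condition \eqref{cond} holds once $A^{q-1}\ge c_*C$.

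The resulting solution has oscillation at least $2$ in every ball about $0$. Furthermore, $p\equiv q$ and $n-\omega_0(|x-y|)\le\sigma(x,y)\le n$. Thus $\sigma(0,0)=n$ and $\omega_\sigma(r)\le\beta\varpi(2r)\le\kappa\varpi(r)$ for small $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AK} Yu. A. Alkhutov and O. V. Krasheninnikova, \emph{On the continuity of solutions to elliptic equations with variable order of nonlinearity}, Proc. Steklov Inst. Math. \textbf{261} (2008), 1--10.

\bibitem{Ba} A. Balci, \emph{Nonlocal and mixed models with Lavrentiev gap}, arXiv:2312.05604.

\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, \emph{Non-local Dirichlet forms and symmetric jump processes}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1963--1999.

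\bibitem{BK} R. F. Bass and M. Kassmann, \emph{H\"older continuity of harmonic functions with respect to operators of variable order}, Comm. Partial Differential Equations \textbf{30} (2005), 1249--1259.

\bibitem{BKK} R. F. Bass, M. Kassmann and T. Kumagai, \emph{Symmetric jump processes: localization, heat kernels and convergence}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{46} (2010), 59--71.

\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{CK} J. Chaker and M. Kim, \emph{Local regularity for nonlocal equations with variable exponents}, Math. Nachr. \textbf{296} (2023); arXiv:2107.06043.

\bibitem{Co} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017), 4762--4837.

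\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

\bibitem{FZ} X. Fan and D. Zhao, \emph{A class of De Giorgi type and H\"older continuity}, Nonlinear Anal. \textbf{36} (1999), 295--318.

\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{Gu} A. Guerra, \emph{On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.

\bibitem{HK} R. Husseini and M. Kassmann, \emph{Jump processes, $\mathcal L$-harmonic functions, continuity estimates and the Feller property}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 1099--1115.

\bibitem{Ka} M. Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 1--21.

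\bibitem{Ok} J. Ok, \emph{Local H\"older regularity for nonlocal equations with variable powers}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2107.06611.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{Density estimates for a nonlocal variational model via the Sobolev inequality}, SIAM J. Math. Anal. \textbf{43} (2011), 2675--2687.

\bibitem{Si} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\bibitem{Zh} V. V. Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. \textbf{3} (1995), 249--269.

\end{thebibliography}

\end{document}
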